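\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,longtable}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Universal optimality of charge orders]{On the universal optimality of charge orders on cubic lattices away from half filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how repelling particles arrange themselves on $\Z^d$ when they occupy a prescribed fraction $\rho$ of the sites. For $\rho=1/3$ and every $d$, we prove that the energy is minimized by filling every third diagonal hyperplane. For $\rho=1/5$ and $d=2$ the minimizer is the knight's move lattice, and for $\rho=1/4$ and $d=3$ it is the body-centred cubic lattice. The last result extends to an infinite family built from Hamming codes. Optimality holds among all stationary configurations, periodic or not, and for every completely monotone function of the squared distance, including the Coulomb potential. In each case we find all minimizers. In particular, the $1{:}2$ and $1{:}3$ orders of complex perovskites are the ground states of the electrostatic model of Bellaiche and Vanderbilt.

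Not every density behaves in this way. For $d=2$ and $\rho=2/5$ we show that no configuration is optimal for all these potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}
Many ordering phenomena in solids take place on a lattice which is already there. Two kinds of ions share its sites in a fixed proportion, or electrons occupy a fixed fraction $\rho$ of them, and the pattern is selected by a long-range repulsion. An example is given by the complex perovskites $A(B'_\rho B''_{1-\rho})\mathrm O_3$, whose $B$-sites form a simple cubic lattice. One observes the rock-salt order for $\rho=1/2$, a stacking of $(111)$ planes with period three for $\rho=1/3$, and a body-centred cubic (BCC) arrangement of the minority ions for $\rho=1/4$. They are known as the $1{:}1$, $1{:}2$ and $1{:}3$ orders. Bellaiche and Vanderbilt \cite{BV} proposed that the Coulomb energy of the $B$-site charges alone explains the orders seen in these alloys, and supported this by Monte Carlo simulations. The planar version of the problem concerns generalized Wigner crystals \cite{RPZD} and vortices in Josephson junction arrays \cite{TJ,Halsey}.

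In dimension one, Hubbard \cite{Hubbard} and Pokrovsky and Uimin \cite{PU} found the ground states for all convex repulsive potentials. In higher dimensions, the case $\rho=1/2$ is well understood. The Coulomb lattice gas was treated by reflection positivity in \cite{FILS}. B\'etermin and Kn\"upfer \cite{BK} proved Born's conjecture \cite{Born} that the alternation of charges is optimal, and they did so for completely monotone potentials. Related results on toric grids can be found in \cite{BDL}.

For other densities, the rigorous results known to us mostly concern interactions in which the first few neighbours dominate. Kennedy \cite{Kennedy} determined the ground states of the planar Falicov--Kimball model at strong coupling for $\rho\in\{1/3,1/4,1/5\}$. Watson \cite{Watson} studied very rapidly decaying pair potentials on $\Z^2$ over a range of densities. Both count particles in small blocks, which does not control a tail like that of the Coulomb potential. Some special densities in dimensions $8$ and $24$ are covered by the universal optimality of the $\mathsf E_8$ and Leech lattices \cite{CKMRV}. We are not aware of an earlier determination of a Coulomb ground state on $\Z^2$ or $\Z^3$ at a density $\rho\in(0,1)$ other than $1/2$.

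The difficulty is visible in Fourier space. The proof in \cite{BK} relaxes the problem to real charges of given mean square, and these concentrate at the frequency $(\pi,\dots,\pi)$, where the Fourier transform of the potential is smallest. The result is a configuration of particles only if $\rho=1/2$. At the other densities the optimal pattern is carried by frequencies which do not minimize the Fourier transform, so the discreteness of the charges has to be used.

In this paper we determine the ground states at the densities $1/3$ (all $d$), $1/5$ ($d=2$) and $1/4$ ($d=3$). They do not depend on the potential, that is, they are \emph{universally optimal} in the terminology of Cohn and Kumar \cite{CK}. As in \cite{BK}, we write the potential as a superposition of Gaussians and pass to Fourier space. By Jacobi's triple product, the Fourier series of a Gaussian is a power series with positive coefficients in the variables $\cos^2(q_i/2)$. Positivity of this kind was used by Hardin and Tenpas \cite{HT} for point configurations on flat tori. Counting particles in small blocks, in the spirit of \cite{Kennedy,Watson}, gives sharp bounds for a few terms of low degree. Our main observation is that, at the above densities, convexity carries these finitely many bounds over to the whole series without loss.

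\subsection*{Structure of the paper}
The theorems are stated in Section \ref{sec-results}, with the precise definitions collected in Section \ref{sec-setting}. Section \ref{sec-gauss} reduces them to inequalities for a probability measure on the torus. The densities $1/3$, $1/5$ and $2^{-k}$ are treated in Sections \ref{sec-third}, \ref{sec-fifth} and \ref{sec-hamming}, and the density $2/5$ in Section \ref{sec-none}.

\section{Statement of results}\label{sec-results}

We use the following notation.
\begin{longtable}{rll}
$\eta$ & - & a configuration, i.e., a stationary random subset of $\Z^d$ (Def.~\ref{def-conf})\\
$\mathcal C_d(\rho)$ & - & configurations of density $\rho$ (Def.~\ref{def-conf})\\
$\sigma^2$ & - & the variance $\rho(1-\rho)$ (Def.~\ref{def-conf})\\
$c$, $\nu$ & - & covariance and spectral measure of $\eta$ (Def.~\ref{def-conf})\\
$\mathcal M$ & - & completely monotone potentials (Def.~\ref{def-pot})\\
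$G_t$, $E_f$ & - & Gaussian energy and energy for the potential $f$ (Def.~\ref{def-energy})\\
$\vartheta_t$ & - & Jacobi theta function (Def.~\ref{def-theta})
\end{longtable}
Every periodic set $X\subset\Z^d$ is a configuration. If $X$ has density $\rho$ and is invariant under $N\Z^d$, its energy is the usual energy per site in a neutralizing background,
\begin{equation}\label{eq-ewald}
E_f[X]=\lim_{\varepsilon\downarrow0}\frac1{N^d}\sum_{m\in\{0,\dots,N-1\}^d}\ \sum_{n\ne0}
\big(\mathbf 1_X(m)-\rho\big)\big(\mathbf 1_X(m+n)-\rho\big)f(|n|^2)e^{-\varepsilon|n|^2}.
\end{equation}
The Coulomb potential is $f(r)=r^{-1/2}$. Our first result concerns the $1{:}2$ order.

\begin{theorem}[Diagonal layers at density $1/3$]\label{thm-third}
Let $d\ge1$ and $f\in\mathcal M$. The set
\[
X_{1/3}:=\{n\in\Z^d:\ n_1+\dots+n_d\equiv0 \bmod 3\}
\]
minimizes $E_f$ in $\mathcal C_d(1/3)$. A configuration is a minimizer if and only if it is almost surely one of the $3\cdot2^{d-1}$ sets $\{n:\ n_1\pm n_2\pm\dots\pm n_d\equiv j\bmod 3\}$.
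\end{theorem}

In the plane we also solve the problem at density $1/5$.

\begin{theorem}[The knight's move lattice at density $1/5$]\label{thm-fifth}
Let $f\in\mathcal M$. The set
\[
X_{1/5}:=\{n\in\Z^2:\ n_1+2n_2\equiv0\bmod5\}
\]
minimizes $E_f$ in $\mathcal C_2(1/5)$. A configuration is a minimizer if and only if it is almost surely one of the ten sets $\{n:\ n_1\pm2n_2\equiv j\bmod5\}$.
\end{theorem}

The $1{:}3$ order belongs to an infinite family. Let $k,\ell\ge1$ and $d=\ell(2^k-1)$. Let $h_1,\dots,h_d$ be a list in which every nonzero vector of $\F_2^k$ occurs $\ell$ times, and put
\[
H_{k,\ell}:=\{n\in\Z^d:\ n_1h_1+\dots+n_dh_d=0\}.
\]
This lattice has index $2^k$ in $\Z^d$. For $k=1$ it is the rock-salt pattern, and for $\ell=1$ it is the preimage of the Hamming code under reduction modulo $2$. In dimension three,
\[
H_{2,1}=2\Z^3\cup\big((1,1,1)+2\Z^3\big)
\]
is the BCC lattice.

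\begin{theorem}[The BCC lattice and the Hamming family]\label{thm-hamming}
Let $d=\ell(2^k-1)$ and $f\in\mathcal M$. Then $H_{k,\ell}$ minimizes $E_f$ in $\mathcal C_d(2^{-k})$. A configuration is a minimizer if and only if, almost surely, it is $2\Z^d$-periodic, no two occupied sites are adjacent, and every vacant site has exactly $2\ell$ occupied neighbours.

In particular, the minimizers in $\mathcal C_3(1/4)$ are exactly the configurations which are almost surely one of the four translates of the BCC lattice $H_{2,1}$.
\end{theorem}

The case $k=1$ is the known result at half filling. Exchanging occupied and vacant sites does not change the energy, so the theorems also give the minimizers at the densities $2/3$, $4/5$ and $1-2^{-k}$.

In view of the one-dimensional theory, one might hope for a universal optimum at every rational density. This fails already in the plane.

\begin{theorem}[Non-existence at density $2/5$]\label{thm-none}
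No configuration in $\mathcal C_2(2/5)$ minimizes $E_f$ for all $f\in\mathcal M$.
\end{theorem}

Of the three planar densities treated in \cite{Kennedy}, our method does not reach $\rho=1/4$. The natural candidate has two inequivalent types of Bragg peaks, and Jensen's inequality is then no longer sharp. We leave this case open.

\begin{Conjecture}[Quarter filling in the plane]
The lattice $\Z(2,1)\oplus\Z(0,2)$ minimizes $E_f$ in $\mathcal C_2(1/4)$ for every $f\in\mathcal M$.
\end{Conjecture}

\subsection{Setting}\label{sec-setting}
We write $e_1,\dots,e_d$ for the standard basis and $\T^d=\R^d/2\pi\Z^d$. Subsets of $\Z^d$ are identified with their indicator functions.

\begin{definition}[Configurations]\label{def-conf}
A configuration is a random function $\eta:\Z^d\to\{0,1\}$ whose law is translation invariant. For $0<\rho<1$, we denote by $\mathcal C_d(\rho)$ the set of configurations with $\Ex\,\eta(0)=\rho$. For these we put
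\[
\sigma^2:=\rho(1-\rho),\qquad c(n):=\Ex[\eta(0)\eta(n)]-\rho^2 .
\]
The spectral measure of $\eta$ is the probability measure $\nu$ on $\T^d$, given by Herglotz's theorem, such that
\[
c(n)=\sigma^2\int e^{in\cdot q}\,d\nu(q)\qquad\text{for all }n\in\Z^d.
\]
A periodic set is regarded as a configuration by choosing one of its finitely many translates uniformly at random.
\end{definition}

For a periodic set $X$, the measure $\nu$ is supported on the nonzero frequencies in the finite Fourier expansion of $\mathbf 1_X$.

\begin{definition}[Potentials]\label{def-pot}
We say that $f\in\mathcal M$ if there is a nonzero, nonnegative Borel measure $\mu_f$ on $(0,\infty)$ such that
\[
f(r)=\int_0^\infty e^{-rt}\,d\mu_f(t)<\infty\qquad\text{for all }r>0.
\]
\end{definition}

By Bernstein's theorem, these are the nonzero completely monotone functions which vanish at infinity. No rate of decay is required. The interactions $f(|n|^2)$ include all Gaussians, all Yukawa potentials and all powers $|n|^{-s}$ with $s>0$.

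\begin{definition}[Energy]\label{def-energy}
For $\eta\in\mathcal C_d(\rho)$, $t>0$ and $f\in\mathcal M$, we define
\[
G_t[\eta]:=\sum_{n\in\Z^d\setminus\{0\}}c(n)e^{-t|n|^2},\qquad
E_f[\eta]:=\int_0^\infty G_t[\eta]\,d\mu_f(t).
\]
\end{definition}

We check in Section \ref{sec-gauss} that $E_f[\eta]$ is well defined in $(-\infty,+\infty]$, and that it is finite and given by \eqref{eq-ewald} for periodic sets.

\begin{definition}[Theta function]\label{def-theta}
For $t>0$ and $q\in\R$, we set
\begin{equation}\label{eq-theta}
\vartheta_t(q):=\sum_{n\in\Z}e^{-tn^2}e^{inq}=\sqrt{\frac\pi t}\,\sum_{n\in\Z}e^{-(q+2\pi n)^2/(4t)}.
\end{equation}
\end{definition}

The second equality is Poisson's formula. It shows that $\vartheta_t>0$.

\begin{remark}[Arbitrary subsets]
Let $X\subset\Z^d$ be any set with $|X\cap Q_R|/|Q_R|\to\rho$, where $Q_R=\{-R,\dots,R\}^d$, and assume $\sum_{n\ne0}f(|n|^2)<\infty$. Translate $X$ by a uniform random element of $Q_R$. The resulting laws lie in a weakly compact set, and each of their limit points is a configuration $\eta\in\mathcal C_d(\rho)$. Along the corresponding subsequence, dominated convergence gives
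\[
\frac1{|Q_R|}\sum_{\substack{m,n\in X\cap Q_R\\ m\neq n}}f(|m-n|^2)\ \longrightarrow\ E_f[\eta]+\rho^2\sum_{n\ne0}f(|n|^2).
\]
Hence the minimizers in our theorems also minimize the lower limit of the left-hand side among all sets of density $\rho$.\hfill$\diamond$
\end{remark}

\section{Proof of theorems}

\subsection{Reduction to the spectral measure}\label{sec-gauss}
Throughout this section we use the variables
\[
x_i:=\cos^2(q_i/2)\in[0,1],\qquad\text{so that}\qquad |1+e^{iq_i}|^2=2+2\cos q_i=4x_i .
\]
With $p=e^{-t}$, Jacobi's triple product \cite[\S21.3]{WW} reads
\[
\vartheta_t(q)=\prod_{j\ge1}(1-p^{2j})\big(1+2p^{2j-1}\cos q+p^{4j-2}\big).
\]
The last factor equals $(1-p^{2j-1})^2+4p^{2j-1}\cos^2(q/2)$. Therefore $\vartheta_t(q_i)=\vartheta_t(\pi)\,\phi_t(x_i)$, where
\begin{equation}\label{eq-phi}
\phi_t(x):=\prod_{j\ge1}(1+b_jx),\qquad b_j:=\frac{4p^{2j-1}}{(1-p^{2j-1})^2}>0 .
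\end{equation}
Since $\sum b_j<\infty$, the function $\phi_t$ is entire, and all its Taylor coefficients are positive. Inserting the spectral representation of $c$ into the definition of $G_t$, we find
\begin{equation}\label{eq-G}
G_t[\eta]=\sigma^2\Big(\vartheta_t(\pi)^d\,I_t[\eta]-1\Big),\qquad\text{where}\quad I_t[\eta]:=\int\prod_{i=1}^d\phi_t(x_i)\,d\nu .
\end{equation}

We can now justify Def.~\ref{def-energy}. By \eqref{eq-G} we have $G_t\ge-\sigma^2$, and $|c|\le\sigma^2$ gives $|G_t|\le C_de^{-t}$ for $t\ge1$. As $\int e^{-t}d\mu_f<\infty$, the negative part of $G_t$ is $\mu_f$-integrable. For a periodic set, $\nu$ has finite support not containing $0$. By \eqref{eq-theta}, $G_t$ is then bounded on $(0,1]$, so $E_f$ is finite. The expression under the limit in \eqref{eq-ewald} equals $\int G_{t+\varepsilon}\,d\mu_f(t)$, and it tends to $E_f$ by dominated convergence.

Let $X$ be a periodic set of density $\rho$, and suppose that $I_t[\eta]\ge I_t[X]$ for all $t>0$ and all $\eta\in\mathcal C_d(\rho)$. By \eqref{eq-G}, $X$ then minimizes $E_f$ for every $f\in\mathcal M$. Since $\mu_f\ne0$, any minimizer $\eta$ satisfies $I_t[\eta]=I_t[X]$ for at least one $t$. To prove Thms.~\ref{thm-third}, \ref{thm-fifth} and \ref{thm-hamming}, it is thus enough to fix $t>0$ and to find the minimizers of $I_t$. We write $\phi=\phi_t$.

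Two elementary facts will be used repeatedly. First, if $\alpha,\beta:\Z^d\to\R$ have finite support and $\widehat\alpha(q)=\sum_n\alpha(n)e^{in\cdot q}$, then
\begin{equation}\label{eq-cov}
\Cov\Big(\sum_n\alpha(n)\eta(n),\ \sum_n\beta(n)\eta(n)\Big)=\sigma^2\int\widehat\alpha\,\overline{\widehat\beta}\,d\nu .
\end{equation}
In particular, $\widehat\alpha=0$ holds $\nu$-almost everywhere if and only if, almost surely,
\begin{equation}\label{eq-rigid}
\sum_n\alpha(n)\eta(m+n)=\rho\sum_n\alpha(n)\qquad\text{for all }m\in\Z^d .
\end{equation}
Second, let $N$ be an integer-valued random variable with mean $j+\theta$, where $j\in\Z$ and $0\le\theta<1$. Taking expectations in $(N-j)(N-j-1)\ge0$ gives
\begin{equation}\label{eq-int}
\Var N\ge\theta(1-\theta).
\end{equation}

\subsection{Density $1/3$ -- Proof of Thm.~\ref{thm-third}}\label{sec-third}
A face of the unit cube has $2^j$ vertices, and $2^j$ is never divisible by $3$. The number of particles on a face must therefore fluctuate. This is the only consequence of discreteness that we need.

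\begin{proof}[Proof of Thm.~\ref{thm-third}]
Let $\eta\in\mathcal C_d(1/3)$, so that $\sigma^2=2/9$, and put $y_i:=4x_i$. For a nonempty set $S\subset\{1,\dots,d\}$, let
\[
N_S:=\sum_{S'\subset S}\eta\Big(\sum_{i\in S'}e_i\Big).
\]
The mean $2^{|S|}/3$ of $N_S$ has fractional part $1/3$ or $2/3$. By \eqref{eq-cov} and \eqref{eq-int},
\begin{equation}\label{eq-face}
\int\prod_{i\in S}y_i\,d\nu=\frac{\Var N_S}{\sigma^2}\ge1 .
\end{equation}

Let $a\in\N_0^d\setminus\{0\}$ be a multi-index with support $S$, and let $|a|=\sum_i a_i\ge|S|$. Denote by $P_a(y)$ the average of the $|S|$ monomials obtained from $y^a$ by permuting the exponents $(a_i)_{i\in S}$ cyclically. The inequality of arithmetic and geometric means gives
\[
P_a(y)\ge\Big(\prod_{i\in S}y_i\Big)^{|a|/|S|}.
\]
The exponent is at least $1$, so Jensen's inequality and \eqref{eq-face} yield
\begin{equation}\label{eq-Pa}
\int P_a(y)\,d\nu\ge1 .
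\end{equation}

Now write $\prod_i\phi(y_i/4)=1+\sum_{a\ne0}\gamma_ay^a$. The coefficients $\gamma_a$ are positive and invariant under permutations of the entries of $a$. We may therefore replace each $y^a$ by $P_a(y)$ without changing the sum. By monotone convergence and \eqref{eq-Pa},
\begin{equation}\label{eq-third}
I_t[\eta]=1+\sum_{a\ne0}\gamma_a\int P_a(y)\,d\nu\ \ge\ 1+\sum_{a\ne0}\gamma_a=\phi(1/4)^d .
\end{equation}

If equality holds, then \eqref{eq-Pa} is an equality for $a=e_i$ and for $a=2e_i$. Thus $\int(y_i-1)^2d\nu=0$ for every $i$. Conversely, this condition gives equality in \eqref{eq-third}. Since $y_i-1=1+2\cos q_i$, it means by \eqref{eq-rigid} that, almost surely,
\begin{equation}\label{eq-line}
\eta(n-e_i)+\eta(n)+\eta(n+e_i)=1\qquad\text{for all }n\in\Z^d,\ 1\le i\le d .
\end{equation}
The sets listed in the theorem satisfy \eqref{eq-line}, so they are minimizers.

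It remains to show that \eqref{eq-line} has no other solutions. A solution is $3\Z^d$-periodic and has exactly one point on each axis-parallel line of $\F_3^d$. It is therefore the graph $n_1=g(n_2,\dots,n_d)$ of a function $g:\F_3^{d-1}\to\F_3$ which is a bijection in each variable separately. Every bijection of $\F_3$ is affine. Hence the slope $g(\cdot+e_i)-g(\cdot)$ is affine in each variable separately, and it never vanishes. An affine function on $\F_3$ without zeros is constant. So all slopes are constant and equal to $\pm1$, which is the claim.
\end{proof}

\subsection{Density $1/5$ -- Proof of Thm.~\ref{thm-fifth}}\label{sec-fifth}
On the spectrum of $X_{1/5}$ we have $x_1\ne x_2$, so the inequality of arithmetic and geometric means is no longer sharp. We work instead with the symmetric functions
\[
u:=\tfrac43(x_1+x_2),\qquad v:=16\,x_1x_2 .
\]
The following lemma takes the place of \eqref{eq-face}.

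\begin{lemma}[Block inequalities]\label{lem-block}
For every $\eta\in\mathcal C_2(1/5)$,
\[
1\le\int u\,d\nu\le\int v\,d\nu\le\int uv\,d\nu .
\]
\end{lemma}

\begin{proof}
Here $\sigma^2=4/25$. For a function $w$ on $\Z^2$, let
\[
Kw(n):=w(n)+\sum_{|e|=1}w(n+e)
\]
be its sum over the cross centred at $n$. The symbol of $K$ is
\begin{equation}\label{eq-K}
1+2\cos q_1+2\cos q_2=3(u-1).
\end{equation}
Let $\delta:=\Ex[\eta(0)\eta(e_1)+\eta(0)\eta(e_2)]\ge0$. By \eqref{eq-cov},
\begin{equation}\label{eq-u}
3\sigma^2\int(u-1)\,d\nu=\Cov\big(\eta(0),K\eta(0)\big)=\tfrac15+2\delta-\tfrac15=2\delta .
\end{equation}
This is the first inequality.

Next, let $N(n)$ be the number of particles in the plaquette $n+\{0,1\}^2$. Its mean is $4/5$. The quantity $N(0)(N(0)-1)$ counts ordered pairs of particles in the plaquette. On average, $2\delta$ sides of the plaquette have both endpoints occupied. Hence
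\begin{equation}\label{eq-v}
\sigma^2\int(v-1)\,d\nu=\Var N(0)-\tfrac4{25}=\Ex\big[N(0)(N(0)-1)\big]\ge4\delta .
\end{equation}
Comparing \eqref{eq-u} and \eqref{eq-v} gives the second inequality.

For the third one, put $M:=1-N$, so that $\Ex M(0)=1/5$ and $\Ex KM(0)=1$. By \eqref{eq-cov} and \eqref{eq-K},
\begin{align}
3\sigma^2\int v(u-1)\,d\nu&=\Cov\big(M(0),KM(0)\big)\notag\\
&=\Ex\big[M(0)(M(0)-1)\big]+\sum_{|e|=1}\Ex[M(0)M(e)] .\label{eq-uv}
\end{align}
The integer $M(0)(M(0)-1)$ is nonnegative, and it equals $2$ if $N(0)=2$. The first term is therefore at least $2\,\Prob(N(0)=2)$.

A product $M(0)M(e)$ is negative only if one of the two plaquettes is empty and the other contains at least two particles. Their common side is then empty. So the second plaquette contains exactly two particles, and the product is $-1$. Using stationarity, we obtain
\[
\sum_{|e|=1}\Ex[M(0)M(e)]\ge-2\sum_{|e|=1}\Prob\big(N(0)=2,\ N(e)=0\big).
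\]
Two different sides of a plaquette cover at least three of its vertices. A plaquette with two particles thus has at most one empty side, and the four events on the right are disjoint. Their probabilities add up to at most $\Prob(N(0)=2)$. It follows that \eqref{eq-uv} is nonnegative.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-fifth}]
Let $\eta\in\mathcal C_2(1/5)$. We claim that
\begin{equation}\label{eq-mon}
\int u^av^b\,d\nu\ge1\qquad\text{for all }a,b\in\N_0 .
\end{equation}
If $a=0$ or $b=0$, this follows from Lemma \ref{lem-block} and Jensen's inequality. For real $r\ge1$, Bernoulli's inequality and the lemma give
\[
\int u^rv\,d\nu\ge\int\big(v+r(uv-v)\big)\,d\nu\ge1,\qquad
\int uv^r\,d\nu\ge\int\big(u+r(uv-u)\big)\,d\nu\ge1 .
\]
If $a\ge b\ge1$, we apply Jensen's inequality to $u^av^b=(u^{a/b}v)^b$. If $b\ge a\ge1$, we apply it to $u^av^b=(uv^{b/a})^a$. This proves \eqref{eq-mon}.

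By \eqref{eq-phi},
\[
\phi(x_1)\phi(x_2)=\prod_{j\ge1}\Big(1+\tfrac34\,b_j\,u+\tfrac1{16}\,b_j^2\,v\Big)=:\Phi(u,v).
\]
The power series of $\Phi$ has nonnegative coefficients, so \eqref{eq-mon} gives $I_t[\eta]\ge\Phi(1,1)$.

The nonzero frequencies of the ten sets in the theorem are $\frac{2\pi j}5(1,\pm2)$ with $1\le j\le4$. At these points $\{4x_1,4x_2\}=\{\frac{3+\sqrt5}2,\frac{3-\sqrt5}2\}$, and therefore $u=v=1$. Every configuration concentrated on these sets is thus a minimizer.

Conversely, assume $I_t[\eta]=\Phi(1,1)$. The coefficients of $u$ and $u^2$ in $\Phi$ are positive, so $\int(u-1)^2d\nu=0$. By \eqref{eq-K} and \eqref{eq-rigid}, $K\eta\equiv1$ almost surely. This says that the crosses centred at the occupied sites tile $\Z^2$. Such tilings are classical, and we include the short argument which identifies them.

Distinct occupied sites have $\ell^1$-distance at least $3$. After a translation, $0$ is occupied. The site $(1,1)$ can only be covered from $(2,1)$ or $(1,2)$. After a reflection, we may assume that $z:=(2,1)$ is occupied. Similarly, $(1,-1)$ is covered from $(2,-1)$ or $(1,-2)$, and the first of these is too close to $z$. So $Rz=(1,-2)$ is occupied, where $R$ is the rotation by $-\pi/2$.

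The same argument shows that if $n$ and $n+R^jz$ are occupied, then so is $n+R^{j+1}z$, and hence all four sites $n+R^iz$ are occupied. Since $R^2z=-z$, this conclusion passes from $n$ to each of these four sites. The occupied set therefore contains
\[
\Z z\oplus\Z Rz=\{n:\ n_1-2n_2\equiv0\bmod5\}.
\]
The crosses of this lattice already cover $\Z^2$, so no other site is occupied.
\end{proof}

\subsection{Density $2^{-k}$ -- Proof of Thm.~\ref{thm-hamming}}\label{sec-hamming}
Here we use a second consequence of \eqref{eq-phi}: the function $\log\phi$ is strictly concave on $[0,1]$. This reduces the problem to the single variable $s:=x_1+\dots+x_d$. The rest of the argument is parallel to the linear programming bound of degree one for binary codes, see \cite{CZ}.

\begin{proof}[Proof of Thm.~\ref{thm-hamming}]
Let $\rho=2^{-k}$ and $\eta\in\mathcal C_d(\rho)$. Since $\phi(0)=1$, concavity gives
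\begin{equation}\label{eq-chord}
\prod_{i=1}^d\phi(x_i)\ge\phi(1)^s,
\end{equation}
with equality if and only if $x_i\in\{0,1\}$ for all $i$. From $c(e_i)\ge-\rho^2$ we get
\[
\int s\,d\nu=\sum_{i=1}^d\frac12\Big(1+\frac{c(e_i)}{\sigma^2}\Big)\ge\frac d2\Big(1-\frac1{2^k-1}\Big)=\ell(2^{k-1}-1)=:s_0 .
\]
As $\phi(1)>1$, the function $s\mapsto\phi(1)^s$ is strictly increasing and strictly convex. By \eqref{eq-chord} and Jensen's inequality,
\[
I_t[\eta]\ge\phi(1)^{s_0}.
\]
Equality holds if and only if $q\in\{0,\pi\}^d$ and $s=s_0$ for $\nu$-almost every $q$.

We translate these two conditions by means of \eqref{eq-rigid}. The first says that $\eta$ is almost surely $2\Z^d$-periodic. For the second, note that
\[
4(s-s_0)=2\ell+\sum_{i=1}^d2\cos q_i\qquad\text{and}\qquad\rho\,(2\ell+2d)=2\ell .
\]
It therefore says that, almost surely,
\begin{equation}\label{eq-perfect}
2\ell\,\eta(n)+\sum_{|e|=1}\eta(n+e)=2\ell\qquad\text{for all }n\in\Z^d .
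\end{equation}
This is the condition on neighbours in the theorem.

The lattice $H_{k,\ell}$ is $2\Z^d$-periodic. Moreover, $n\pm e_i\in H_{k,\ell}$ if and only if $\sum_jn_jh_j=h_i$. This happens for no $i$ if $n\in H_{k,\ell}$, and for exactly $\ell$ values of $i$ otherwise. So $H_{k,\ell}$ satisfies \eqref{eq-perfect}, and the lower bound is attained.

Finally, let $k=2$ and $\ell=1$. Modulo $2$, a periodic solution of \eqref{eq-perfect} is a set of vertices of the cube $\{0,1\}^3$ whose closed neigh\-bour\-hoods partition the cube. Such a set is a pair of opposite vertices. These four pairs give the four translates of the BCC lattice.
\end{proof}

\begin{remark}[The Green function of the discrete Laplacian]
In the Villain model of a Josephson junction array, vortices interact through the Green function of the discrete Laplacian. Up to a constant factor, the energy is then
\[
\int\frac{d\nu}{d-s}=\int_0^\infty e^{-td}\int\prod_{i=1}^de^{tx_i}\,d\nu\,dt .
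\]
The function $\phi(x)=e^{tx}$ has positive Taylor coefficients and satisfies \eqref{eq-chord}, and $\phi(x_1)\phi(x_2)=e^{3tu/4}$. All three lower bounds above therefore apply to it. So $X_{1/3}$, $X_{1/5}$ and $H_{k,\ell}$ minimize this energy as well.\hfill$\diamond$
\end{remark}

\subsection{Density $2/5$ -- Proof of Thm.~\ref{thm-none}}\label{sec-none}
Narrow Gaussians forbid adjacent particles, while wide Gaussians forbid low frequencies. At density $2/5$, the two requirements are incompatible with \eqref{eq-int}.

\begin{proof}[Proof of Thm.~\ref{thm-none}]
Suppose that $\eta\in\mathcal C_2(2/5)$ minimizes $G_t$ for all $t>0$. Here $\sigma^2=6/25$. We compare $\eta$ with
\[
Y:=\{n:\ n_1+n_2\equiv0\text{ or }2\bmod5\},\qquad
Z:=\{n:\ n_1+2n_2\equiv0\text{ or }1\bmod5\}.
\]

As $t\to\infty$, we have $G_t=2e^{-t}\big(c(e_1)+c(e_2)\big)+O(e^{-2t})$. The set $Y$ has no adjacent points, so it attains the lower bounds $c(e_i)\ge-\rho^2$. Hence $\eta$ attains them too, and
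\begin{equation}\label{eq-mean}
\int x_1\,d\nu=\int x_2\,d\nu=\frac12\Big(1-\frac{\rho^2}{\sigma^2}\Big)=\frac16 .
\end{equation}

We represent $\T^2$ by $(-\pi,\pi]^2$. All nonzero frequencies of $Z$ satisfy $|q|^2=4\pi^2/5$. By \eqref{eq-theta} and \eqref{eq-G}, the inequality $G_t[\eta]\le G_t[Z]$ implies
\[
\int e^{-|q|^2/(4t)}\,d\nu(q)=O\big(e^{-\pi^2/(5t)}\big)\qquad\text{as }t\to0 .
\]
It follows that $|q|^2\ge4\pi^2/5$ for $\nu$-almost every $q$. Since $0\le\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$, we have for such $q$
\[
\sqrt{x_1x_2}\le e^{-|q|^2/8}\le e^{-\pi^2/10}<\frac38 ,
\]
where the last step holds because $\pi^2/10>0.986>\log(8/3)$. Together with $\sqrt{x_1x_2}\le(x_1+x_2)/2$ and \eqref{eq-mean}, this gives
\[
\int x_1x_2\,d\nu<\frac38\cdot\frac16=\frac1{16}.
\]
By \eqref{eq-cov}, the number of particles in a plaquette thus has variance less than $\sigma^2=6/25$. But its mean is $8/5$, so its variance is at least $6/25$ by \eqref{eq-int}. This is a contradiction.
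\end{proof}

\end{document}
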